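\documentclass[12pt,journal,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\Bsf}{\mathsf{B}}\newcommand{\Ksf}{\mathsf{K}}
\newcommand{\Msf}{\mathsf{M}}\newcommand{\Nsf}{\mathsf{N}}
\newcommand{\Rsf}{\mathsf{R}}\newcommand{\rsf}{\mathsf{r}}
\newcommand{\Ac}{\mathcal{A}}\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Pc}{\mathcal{P}}\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}\newcommand{\dv}{\mathbf{d}}
\newcommand{\FF}{\mathbb{F}}\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ne}{N_{\mathrm{e}}}
\newcommand{\Ru}{\Rsf^{\star}_{\mathrm{u}}}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{A Short Proof of the Exact Tradeoff for Coded Caching with
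Correlated Files under Uncoded Placement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider shared-link coded caching with $\Nsf$ files and $\Ksf$ users,
where every set of $\rsf$ files has a common block of its own. Wan,
Tuninetti, Ji and Caire gave a lower bound on the average load under uncoded
cache placement. Through a long combinatorial analysis they showed that it is
tight in several regimes, and tight to within a factor of $2$ in general. We
give a short proof that the bound is exactly tight for all parameters and all
demand types. The idea is to label each file by a linear form in
$\Nsf-\rsf+1$ variables, and each block by the product of the forms of the
files that contain it. Decodability is then the product rule for derivatives,
and the load is a count of monomials. The same proof gives the exact tradeoff
under uncoded placement when overlaps of all orders are present together.
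\end{abstract}

\section{Introduction}

A caching system works in two phases. Users first fill their memories without
knowing what they will ask for. Once the requests are known, a server
broadcasts enough data for each user to rebuild its file. Maddah-Ali and
Niesen (MAN)~\cite{MAN} showed that, with a suitable placement, one coded
packet can serve many different requests. For independent files, the least
load under uncoded placement is known exactly~\cite{WTP,YMA}. This paper is
about the same question for files that overlap.

\subsection{Past Work}

\paragraph*{Coded Caching with Correlated Sources}
Caching of correlated content was studied in~\cite{HTLE,YG}. Wan, Tuninetti,
Ji and Caire~\cite{WTJC} isolated the model in which each block belongs to
exactly $\rsf$ files, and proved a converse under uncoded placement. Write
$s$ for the number of distinct requests, $\Msf$ for the cache size and
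$t=\Ksf\rsf\Msf/\Nsf$. They showed that the converse is tight when $s=\Ksf$
\cite[Thm.~2]{WTJC}, and when
\begin{align}
\rsf\in\{1,2,\Nsf-1,\Nsf\},\quad\text{or}\quad t\le 2,\quad\text{or}\quad
t\ge\Ksf-1,\quad\text{or}\quad s\le4 \label{eq:cases}
\end{align}
\cite[Thm.~5]{WTJC}. For the other parameters they obtained a gap of at most
$2$ \cite[Thms.~3 and~4]{WTJC}. The difficulty lies with repeated requests.
Their delivery serves one leader per requested file and adds a second
sub-phase for the other users. Its analysis takes four lemmas and six
appendices. We know of no later work that shortens it or closes the gap.

\paragraph*{Algebraic Methods}
Yu, Maddah-Ali and Avestimehr (YMA)~\cite{YMA} saved transmissions by
exploiting linear dependencies among the MAN messages. Wan et
al.~\cite{WSJTC} extended this to requests for linear combinations of files,
where the saving depends on the rank of the requests. Our scheme follows the
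same principle. Determinant-based alignment was recently used to meet an
acyclic bound in a different problem, multi-access caching~\cite{WWCC}. The
view of data as a linear map on symmetric or exterior tensors comes from work
on regenerating codes by Duursma, Li and Wang~\cite{DW,DLW}. Our two lemmas
are versions of classical facts: Lemma~\ref{lem:basis} is Chung--Yao
interpolation~\cite{CY}, and Lemma~\ref{lem:dim} rests on the argument for
exactness of the Koszul complex \cite[Ch.~17]{Eis}. We prove both directly.

\subsection{Contributions}
\begin{enumerate}
\item We prove that the converse of~\cite{WTJC} is tight for all parameters.
This contains the exact and the order optimality results of~\cite{WTJC}.
\item The proof uses a single delivery rule. It has no induction and no case
analysis, and leaders and non-leaders decode by the same one-line identity.
\item We obtain the exact tradeoff under uncoded placement for the more
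general model of~\cite{YG}.
\end{enumerate}
The model, the converse and the placement are taken from earlier work. The new
ingredient is the labeling of blocks by products of linear forms, together
with the delivery that it leads to. No result from the literature is used
without proof.

\subsection{Paper Organization}
Section~\ref{sec:model} sets up the problem and Section~\ref{sec:main} states
the results and the scheme. Sections~\ref{sec:conv} and~\ref{sec:ach} prove
the lower and the upper bound, and Section~\ref{sec:end} concludes. The
Appendix, which the main proof does not use, treats the binary code
of~\cite{WTJC} for distinct requests.

\subsection{Notation Convention}
We keep the notation of~\cite{WTJC}. In particular $[a:b]=\{a,\dots,b\}$ and
$[b]=[1:b]$. We set $\binom{a}{b}=0$ unless $0\le b\le a$.

\section{System Model}\label{sec:model}

Fix $\rsf\in[\Nsf]$. The library consists of independent, uniformly random
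blocks $W_\Sc$, one for each $\rsf$-subset $\Sc$ of $[\Nsf]$. Each block has
$\Bsf/\binom{\Nsf-1}{\rsf-1}$ bits. File $i$ is $F_i=\{W_\Sc:i\in\Sc\}$. Thus
a file has $\Bsf$ bits and the library has $\Nsf\Bsf/\rsf$ bits.

\paragraph*{Placement Phase}
Before the requests are known, each user $k\in[\Ksf]$ copies a set $Z_k$ of at
most $\Msf\Bsf$ library bits, where $\Msf\in[0,\Nsf/\rsf]$. Such a placement
is called \emph{uncoded}. We write $W_{\Sc,\Vc}$ for the bits of $W_\Sc$ that
are held by the users in $\Vc$ and by no others.

\paragraph*{Delivery Phase}
The demand vector $\dv=(d_1,\dots,d_\Ksf)\in[\Nsf]^\Ksf$ is announced, and the
server broadcasts a message $X$ of $\Bsf\,\Rsf(\dv)$ bits. The pair $(X,Z_k)$
must determine $F_{d_k}$ for every $k$.

\paragraph*{Load}
Let $\Ne(\dv)$ be the number of distinct entries of $\dv$, and let
$\Dc_s=\{\dv:\Ne(\dv)=s\}$ for $s\in[\min\{\Nsf,\Ksf\}]$. We denote by
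$\Ru(\Msf,s)$ the least average of $\Rsf(\dv)$ over $\Dc_s$, and by
$\Ru(\Msf)$ the least average over $[\Nsf]^\Ksf$. As usual, $\Bsf$ may be as
large as the scheme requires, so these are infima over $\Bsf$, the uncoded
placement and the delivery.

\section{Main Results}\label{sec:main}

For $t\in[0:\Ksf]$ define
\begin{align}
c^s_t:=\sum_{j=1}^{s}
\frac{\binom{\Nsf-j}{\rsf-1}\binom{\Ksf-j}{t}}
     {\binom{\Nsf-1}{\rsf-1}\binom{\Ksf}{t}} . \label{eq:c}
\end{align}
The terms with $j>\min\{\Nsf-\rsf+1,\Ksf-t\}$ are zero. Let $c^s(\cdot)$ be
the piecewise linear function on $[0,\Ksf]$ that interpolates these values,
and put $\tau:=\Ksf\rsf\Msf/\Nsf$. We show in Section~\ref{sec:conv} that
$c^s(\cdot)$ is convex. Hence $c^s(\tau)$, as a function of $\Msf$, is the
lower convex envelope of the points $(\Nsf t/(\Ksf\rsf),c^s_t)$, and the same
holds for any average over $s$.

\subsection{Converse Bound}

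\begin{thm}[Converse, {\cite[Thm.~1]{WTJC}}]\label{thm:conv}
For every scheme with uncoded placement and every $s$, the average of
$\Rsf(\dv)$ over $\Dc_s$ is at least $c^s(\tau)$.
\end{thm}

\subsection{Achievable Scheme}\label{sub:scheme}

Suppose that $\tau=t$ is an integer.

\paragraph*{Placement Phase}
As in~\cite{MAN,YG,WTJC}, split each block into $\binom{\Ksf}{t}$ equal
sub-blocks $W_{\Sc,\Vc}$, indexed by the $t$-subsets $\Vc$ of $[\Ksf]$. User
$k$ stores those with $k\in\Vc$. This is a fraction $t/\Ksf$ of the library,
that is, $\Msf\Bsf$ bits.

\paragraph*{Labels}
Let $\FF$ be a finite field of characteristic $2$ with at least $\Nsf$
elements, and regard each sub-block as a vector over $\FF$. Put
$n:=\Nsf-\rsf+1$. Choose linear forms $\ell_1,\dots,\ell_\Nsf$ in the
variables $x_1,\dots,x_n$ such that \emph{any $n$ of them are linearly
independent}. By the Vandermonde determinant, we may take
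$\ell_i=\sum_{a=1}^{n}\alpha_i^{a-1}x_a$ with distinct $\alpha_i\in\FF$.
Introduce one more variable $y_k$ for each user, and write
\begin{align*}
\ell_\Sc:=\prod_{i\in\Sc}\ell_i,\qquad y_\Vc:=\prod_{k\in\Vc}y_k .
\end{align*}
Let $\Pc_{a,b}$ be the span of the products $g\,y_\Vc$, where $g$ is
homogeneous of degree $a$ in $x_1,\dots,x_n$ and $|\Vc|=b$. By
Lemma~\ref{lem:basis} below, the products $\ell_\Sc y_\Vc$ with $|\Sc|=\rsf$
and $|\Vc|=t$ form a basis of $\Pc_{\rsf,t}$. So there is a unique linear map
$W$ on $\Pc_{\rsf,t}$ with
\begin{align}
W(\ell_\Sc\, y_\Vc)=W_{\Sc,\Vc}. \label{eq:W}
\end{align}
Each $f\in\Pc_{\rsf,t}$ thus names a linear combination $W(f)$ of sub-blocks.

\paragraph*{Delivery Phase}
Given $\dv$, define
\begin{align}
D:=\sum_{k=1}^{\Ksf}\ell_{d_k}\frac{\partial}{\partial y_k},\qquad
\Xc:=D(\Pc_{\rsf-1,t+1})\subseteq\Pc_{\rsf,t}. \label{eq:D}
\end{align}
\emph{The server sends $W(f)$ for each $f$ in a basis of $\Xc$.} The basis
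depends only on $\dv$, so the users know it.

\subsection{Optimality for All Parameters}

\begin{thm}[Exact Optimality]\label{thm:main}
For all $\Nsf$, $\Ksf$, $\rsf\in[\Nsf]$, $\Msf\in[0,\Nsf/\rsf]$ and
$s\in[\min\{\Nsf,\Ksf\}]$,
\begin{align}
\Ru(\Msf,s)=c^s(\tau),\qquad
\Ru(\Msf)=\EE_{\dv\in[\Nsf]^\Ksf}\big[c^{\Ne(\dv)}(\tau)\big].
\end{align}
One placement, with the delivery above and memory sharing, achieves the load
$c^{\Ne(\dv)}(\tau)$ for every $\dv$.
\end{thm}

Since $c^s(\tau)$ is nondecreasing in $s$, the optimal worst-case load under
uncoded placement is $c^{\min\{\Nsf,\Ksf\}}(\tau)$. As a numerical instance,
the example $(\Nsf,\Ksf,\rsf,t,s)=(5,10,3,3,5)$ of~\cite{WTJC} lies outside
the cases solved there. Its optimal load is $(504+168+35)/720=707/720$.

\begin{rem}[Earlier bounds]
Restricting Theorem~\ref{thm:main} to $s=\Ksf$ and to~\eqref{eq:cases} gives
the loads in \cite[Thms.~2 and~5]{WTJC}. Theorems~3 and~4 of~\cite{WTJC} say
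that $c^s_t+e^s_t$ is achievable and is within a factor of $2$ of optimal,
where
\begin{align*}
e^s_t=\sum_{1\le j<q\le s}
\frac{\big(\binom{\Nsf-q}{\rsf-2}-\binom{\Nsf-s}{\rsf-2}\big)
      \big(\binom{\Ksf-q}{t-1}-\binom{\Ksf-s}{t-1}\big)}
     {\binom{\Nsf-1}{\rsf-1}\binom{\Ksf}{t}} .
\end{align*}
Both follow, because $0\le e^s_t\le c^s_t$. Indeed, for fixed $j$ the
numerators are nonnegative, and their sum is at most
$\big(\sum_{q>j}\binom{\Nsf-q}{\rsf-2}\big)
 \big(\sum_{q>j}\binom{\Ksf-q}{t-1}\big)
 \le\binom{\Nsf-j}{\rsf-1}\binom{\Ksf-j}{t}$.
\end{rem}

\begin{rem}[Field size]
The code of~\cite{WTJC} only XORs whole sub-blocks. Ours is a different code,
and needs the sub-block length to be a multiple of $\log_2|\FF|$, which is
about $\log_2\Nsf$. This has no effect on the loads. Theorem~2
of~\cite{WTJC} also asserts that their particular code works for distinct
requests, and the Appendix gives a brief proof of this. We do not reanalyze
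their code for repeated requests.
\end{rem}

\subsection{Extensions}

In the model of~\cite{YG} there is a block $W_\Sc$ for every nonempty
$\Sc\subseteq[\Nsf]$. It has $p_{|\Sc|}\Bsf/\binom{\Nsf-1}{|\Sc|-1}$ bits,
where the weights $p_r\ge0$ sum to $1$. Write $c^{s,r}(\cdot)$ for the
function $c^s(\cdot)$ with $\rsf=r$.

\begin{cor}[Overlaps of All Orders]\label{cor:all}
In this model,
\begin{align*}
\Ru(\Msf,s)=\min\sum_{r=1}^{\Nsf}p_r\,c^{s,r}(\tau_r),\qquad
\Ru(\Msf)=\min\sum_{r=1}^{\Nsf}p_r\,
\EE_{\dv}\big[c^{\Ne(\dv),r}(\tau_r)\big].
\end{align*}
Both minima are over $\tau_1,\dots,\tau_\Nsf\in[0,\Ksf]$ with
$\sum_r p_r\Nsf\tau_r/(\Ksf r)\le\Msf$.
\end{cor}

\section{Converse Bound}\label{sec:conv}

\subsection{Proof of Theorem~\ref{thm:conv}}

This is the acyclic index coding argument~\cite{BBJK,WTP,YMA}, applied as
in~\cite{WTJC}. We phrase the averaging in terms of a random choice.

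Fix $\dv\in\Dc_s$ and users $u_1,\dots,u_s$ with distinct requests. Say that a
bit of $W_{\Sc,\Vc}$ has \emph{level} $j\in[s]$ if
\begin{align*}
d_{u_1},\dots,d_{u_{j-1}}\notin\Sc,\qquad d_{u_j}\in\Sc,\qquad
u_1,\dots,u_j\notin\Vc .
\end{align*}
A bit has at most one level. Let $\Ac$ be the set of bits that have one, and
consider an observer who knows $X$ and all bits outside $\Ac$. User $u_j$
stores no bit of level $j$ or higher. So once the observer knows the levels
below $j$, it knows $Z_{u_j}$ and can decode $F_{d_{u_j}}$, which contains all
of level $j$. In this way it recovers all of $\Ac$. Hence
$\Bsf\,\Rsf(\dv)\ge|\Ac|$.

Now draw $\dv$ uniformly from $\Dc_s$, and then draw $(u_1,\dots,u_s)$
uniformly among the tuples of users with distinct requests. This experiment is
invariant under permuting the users and under permuting the files. Therefore
$(u_j)_j$ and $(d_{u_j})_j$ are independent, uniformly random sequences of
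distinct users and of distinct files. A given bit of $W_{\Sc,\Vc}$ thus lies
in $\Ac$ with probability
\begin{align}
\sum_{j=1}^{s}\frac{\binom{\Nsf-j}{\rsf-1}}{\binom{\Nsf}{\rsf}}\cdot
\frac{\binom{\Ksf-j}{|\Vc|}}{\binom{\Ksf}{|\Vc|}}
=\frac{\rsf}{\Nsf}\,c^s_{|\Vc|}. \label{eq:prob}
\end{align}
Let $T$ be the number of users that store a uniformly random library bit.
Summing~\eqref{eq:prob} over the $\Nsf\Bsf/\rsf$ bits gives
$\EE[\Rsf(\dv)]\ge\EE[c^s_T]$. The cache constraint gives $\EE[T]\le\tau$.

Finally, $\binom{\Ksf-j}{t}/\binom{\Ksf}{t}=\binom{\Ksf-t}{j}/\binom{\Ksf}{j}$.
The increments of $\binom{\Ksf-t}{j}$ in $t$ are $-\binom{\Ksf-t-1}{j-1}$,
which are nonpositive and nondecreasing. So $c^s(\cdot)$ is nonincreasing and
convex, and Jensen's inequality gives
$\EE[c^s_T]\ge c^s(\EE[T])\ge c^s(\tau)$. \hfill$\square$

\subsection{Discussion}

The two counts in~\eqref{eq:prob} have a second meaning. In $n=\Nsf-\rsf+1$
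variables there are $\binom{\Nsf}{\rsf}$ monomials of degree $\rsf$, and
$\binom{\Nsf-j}{\rsf-1}$ of them have $x_j$ as their first variable. This is
the reason for labeling the blocks by polynomials. Their space has two useful
bases: the products $\ell_\Sc$ show what each user can decode, and the
monomials show how much has to be sent.

\section{Achievable Scheme}\label{sec:ach}

We begin with a small example and then give the general proof.

\subsection{An Example}

Take $(\Nsf,\Ksf,\rsf,t)=(3,4,2,1)$ and $\dv=(1,2,3,1)$. Here $n=2$, and the
binary forms $\ell_1=x_1$, $\ell_2=x_2$, $\ell_3=x_1+x_2$ suffice. Each pair
of users $\{k,k'\}$ has a two-dimensional space of messages
$W(D(g\,y_ky_{k'}))$, with $g$ a linear form. For the pair $\{3,4\}$, using
$\ell_3^2=\ell_1\ell_3+\ell_2\ell_3$,
\begin{align*}
W(D(\ell_2y_3y_4))&=W_{\{1,2\},\{3\}}\oplus W_{\{2,3\},\{4\}},\\
W(D(\ell_3y_3y_4))&=W_{\{1,3\},\{3\}}\oplus W_{\{1,3\},\{4\}}
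                    \oplus W_{\{2,3\},\{4\}}.
\end{align*}
User $4$ obtains $W_{\{1,2\},\{3\}}$ and $W_{\{1,3\},\{3\}}$, and user $3$
obtains $W_{\{2,3\},\{4\}}$ and $W_{\{1,3\},\{4\}}$. The six pairs give twelve
messages. The four triples of users give four independent relations
$D(D(y_ky_{k'}y_{k''}))=0$. So eight messages of $\Bsf/8$ bits are enough, and
the load is $1=c^3_1$.

\subsection{Proof of Theorem~\ref{thm:main}}

We first justify the definition~\eqref{eq:W}.

\begin{lem}[Basis]\label{lem:basis}
The products $\ell_\Sc$ with $|\Sc|=\rsf$ form a basis of the homogeneous
polynomials of degree $\rsf$ in $x_1,\dots,x_n$.
\end{lem}
\begin{proof}
Their number is $\binom{\Nsf}{\rsf}=\binom{n+\rsf-1}{\rsf}$, the dimension of
the space. For each $\Sc$, the $n-1$ forms $\ell_i$ with $i\notin\Sc$ have a
common zero $\mathbf{z}_\Sc\ne0$ in $\FF^n$. No other $\ell_i$ vanishes there,
because any $n$ of the forms are independent. Thus
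$\ell_{\Sc'}(\mathbf{z}_\Sc)\ne0$ exactly when $\Sc'=\Sc$, and the products
are linearly independent.
\end{proof}

We need two properties of $D$ on the spaces $\Pc_{a,b}$. For $h$ not involving
$y_k$,
\begin{align}
D(y_kh)&=\ell_{d_k}h+y_k\,Dh, \label{eq:prod}\\
D\circ D&=0. \label{eq:DD}
\end{align}
The first is the product rule. The second holds because $D(D(g\,y_\Jc))$
contains each term $\ell_{d_k}\ell_{d_{k'}}g\,y_{\Jc\setminus\{k,k'\}}$ twice,
and $\FF$ has characteristic $2$.

\paragraph*{Decodability}
By linearity, every user knows $W(f)$ for all $f\in\Xc$. Suppose user $k$
needs $W_{\Sc,\Vc}$, so that $d_k\in\Sc$ and $k\notin\Vc$.
Apply~\eqref{eq:prod} to $h=\ell_{\Sc\setminus\{d_k\}}\,y_\Vc$ to get
\begin{align}
W_{\Sc,\Vc}=W\big(D(y_kh)\big)-W(y_k\,Dh). \label{eq:decode}
\end{align}
The first term on the right is known, since $D(y_kh)\in\Xc$. The second is a
combination of sub-blocks $W_{\Sc',\Vc'}$ with $k\in\Vc'$, all of which user
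$k$ stores. So every user decodes its file.

\paragraph*{Load}
It remains to count the transmissions.

\begin{lem}[Dimension]\label{lem:dim}
If $\dv\in\Dc_s$, then
$\dim\Xc\le\sum_{j=1}^{s}\binom{\Nsf-j}{\rsf-1}\binom{\Ksf-j}{t}$.
\end{lem}
\begin{proof}
Let $m=\min\{s,n\}$, and number the users so that $d_1,\dots,d_m$ are
distinct. The forms $\ell_{d_1},\dots,\ell_{d_m}$ are independent. Their span
contains every $\ell_{d_k}$, since they are either all the requested forms or
a basis of all linear forms. After a linear change of the $x$-variables we may
assume that $\ell_{d_j}=x_j$ for $j\in[m]$. Then every monomial of every
$f\in\Xc$ is divisible by one of $x_1,\dots,x_m$.

Define the \emph{index} of a monomial as the least $j$ such that $x_j$ or
$y_j$ divides it. Call a monomial in $\Pc_{\rsf,t}$ a \emph{pivot} if its
index $j$ is at most $m$ and $y_j$ does not divide it. The pivots of index $j$
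are the monomials $x_j\,g\,y_\Vc$, where $g$ has degree $\rsf-1$ in
$x_j,\dots,x_n$ and $\Vc$ is a $t$-subset of $[j+1:\Ksf]$. There are
$\binom{\Nsf-j}{\rsf-1}\binom{\Ksf-j}{t}$ of them. So it suffices to show that
every nonzero $f\in\Xc$ contains a pivot, for then the map from $\Xc$ to the
pivot coefficients is injective.

Suppose that a nonzero $f\in\Xc$ contains no pivot. All its monomials have
index at most $m$, and grouping them by index gives
\begin{align*}
f=y_1h_1+\dots+y_jh_j,\qquad j\le m,\quad h_j\ne0,
\end{align*}
where $h_i$ involves only $x_i,\dots,x_n$ and $y_{i+1},\dots,y_\Ksf$.
By~\eqref{eq:DD} and~\eqref{eq:prod},
\begin{align*}
0=Df=\sum_{i=1}^{j}\big(x_ih_i+y_i\,Dh_i\big).
\end{align*}
Set $x_1,\dots,x_{j-1}$ and $y_1,\dots,y_j$ to zero. This leaves $x_jh_j=0$,
a contradiction.
\end{proof}

Each transmission has the length of a sub-block, which is
$\Bsf/\big(\binom{\Nsf-1}{\rsf-1}\binom{\Ksf}{t}\big)$ bits. By
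Lemma~\ref{lem:dim}, $\Rsf(\dv)\le c^{\Ne(\dv)}_t$ for every $\dv$.

For non-integer $\tau$, use the scheme with $t=\lfloor\tau\rfloor+1$ on a
fraction $\tau-\lfloor\tau\rfloor$ of every block, and with
$t=\lfloor\tau\rfloor$ on the rest. The load is at most $c^{\Ne(\dv)}(\tau)$,
where irrational $\tau$ is approached from below as $\Bsf$ grows. The
placement does not depend on $\dv$. Theorem~\ref{thm:conv} gives the matching
lower bound on each $\Dc_s$, and hence on $[\Nsf]^\Ksf$ by conditioning on
$\Ne(\dv)$. \hfill$\square$

\begin{rem}[An explicit basis]
For each pivot $x_jg\,y_\Vc$, the polynomial
$D(y_jg\,y_\Vc)=x_jg\,y_\Vc+y_jD(g\,y_\Vc)$ contains that pivot, and any other
pivot in it has smaller index. These polynomials are therefore independent and
form a basis of $\Xc$. For $\rsf=1$ they are the MAN messages that involve a
leader, so the scheme reduces to that of YMA~\cite{YMA}.
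\end{rem}

\subsection{Proof of Corollary~\ref{cor:all}}

For achievability, apply Theorem~\ref{thm:main} with parameter $\tau_r$ to the
blocks with $|\Sc|=r$, separately for each $r$. For the converse, the bound
$\Bsf\,\Rsf(\dv)\ge|\Ac|$ of Section~\ref{sec:conv} did not use the size of
$\Sc$. The blocks with $|\Sc|=r$ hold $p_r\Nsf\Bsf/r$ bits. Let $\tau_r$ be
the average number of users that store one of these bits, with $\tau_r=0$ if
$p_r=0$. The $\tau_r$ satisfy the stated memory constraint and do not depend
on $s$. Applying~\eqref{eq:prob} and Jensen's inequality for each $r$ shows
that the average load over $\Dc_s$ is at least $\sum_rp_r\,c^{s,r}(\tau_r)$.
Averaging over $s$ gives the bound for $\Ru(\Msf)$. \hfill$\square$

\section{Conclusions}\label{sec:end}

Under uncoded placement, the converse of~\cite{WTJC} is the exact
memory-load tradeoff for correlated files, whatever the parameters and the
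demand type. With products of linear forms as labels, the delivery is the MAN
rule with polynomial coefficients, and all of its redundancy is accounted for
by one count of monomials. We do not know whether XORs of whole sub-blocks can
always reach the same load, and we have not considered coded placement.

\appendix[The Binary Code for Distinct Requests]

We verify the assertion of \cite[Thm.~2]{WTJC} about their own code. The
decoding steps are those of \cite[Lemma~1]{WTJC}. Grouping the sub-blocks by
$\Sc\cup\Vc$ removes the induction.

Let $s=\Ksf\le\Nsf$, and relabel so that $d_k=k$ and the leaders come in the
order $1,\dots,\Ksf$. For $\Jc\subseteq[\Ksf]$ and $\Bc\subseteq[\Nsf]$ with
$|\Jc|=t+1$ and $|\Bc|=\rsf-1$, the message of~\cite{WTJC} is
\begin{align*}
C_{\Jc,\Bc}=\bigoplus_{i\in\Jc\setminus\Bc}\ \
\bigoplus_{k'\in\Jc\cap(\Bc\cup\{i\})}W_{\Bc\cup\{i\},\,\Jc\setminus\{k'\}} .
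\end{align*}
Their first sub-phase sends it exactly when
$\min(\Jc\cup\Bc)\in\Jc\setminus\Bc$. Counting by this minimum gives the load
$c^\Ksf_t$.

Every $W_{\Sc,\Vc}$ in $C_{\Jc,\Bc}$ has $\Sc\cup\Vc=\Jc\cup\Bc$. Fix a user
$k$ and a set $\Tc\ni k$, and let $j=\min\Tc$. A sub-block with
$\Sc\cup\Vc=\Tc$ that user $k$ does not store has $k\in\Sc\setminus\Vc$. The
user recovers all such sub-blocks in three rounds.
\begin{enumerate}
\item If $j\notin\Sc$, then $W_{\Sc,\Vc}$ is the only term of
$C_{\Vc\cup\{k\},\Sc\setminus\{k\}}$ that the user does not store.
\item If $j\in\Sc\cap\Vc$, then $C_{\Vc\cup\{k\},\Sc\setminus\{j\}}$ contains
$W_{\Sc,\Vc}$. Its other terms are stored, or are of the form $W_{\Sc',\Vc}$
with $j\notin\Sc'$ and so are known from round~1.
\item If $j\notin\Vc$, then $C_{\Vc\cup\{j\},\Sc\setminus\{j\}}$ contains
$W_{\Sc,\Vc}$. Its other terms $W_{\Sc',\Vc'}$ have $j\in\Vc'$, so they are
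stored or are known from rounds~1 and~2.
\end{enumerate}
Each message used has $\Jc\cup\Bc=\Tc$ and $j\in\Jc\setminus\Bc$, so it was
sent. Letting $\Tc$ vary, user $k$ obtains all of $F_k$. \hfill$\square$

\begin{thebibliography}{13}

\bibitem{MAN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of
caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{WTP} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``On the optimality of
uncoded cache placement,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2016.

\bibitem{YMA} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact
rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans.
Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{HTLE} P.~Hassanzadeh, A.~Tulino, J.~Llorca, and E.~Erkip,
``Correlation-aware distributed caching and coded delivery,'' in \emph{Proc.
IEEE Inf. Theory Workshop}, 2016.

\bibitem{YG} Q.~Yang and D.~G\"und\"uz, ``Centralized coded caching of
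correlated contents,'' arXiv:1711.03798.

\bibitem{WTJC} K.~Wan, D.~Tuninetti, M.~Ji, and G.~Caire, ``On the fundamental
limits of coded caching with correlated files,'' arXiv:1901.05732. Theorem
numbers refer to the arXiv version with this title.

\bibitem{WSJTC} K.~Wan, H.~Sun, M.~Ji, D.~Tuninetti, and G.~Caire, ``On
optimal load-memory tradeoff of cache-aided scalar linear function
retrieval,'' arXiv:2001.03577.

\bibitem{WWCC} K.~Wan, H.~Wei, M.~Cheng, and G.~Caire, ``The exact optimal
delivery scheme for the cyclically $L$-separated placement in multi-access
coded caching,'' arXiv:2611.21006.

\bibitem{DW} I.~Duursma and H.-P. Wang, ``Multilinear algebra for minimum
storage regenerating codes,'' arXiv:2006.16998.

\bibitem{DLW} I.~Duursma, X.~Li, and H.-P. Wang, ``Multilinear algebra for
distributed storage,'' arXiv:2006.08911.

\bibitem{CY} K.~C. Chung and T.~H. Yao, ``On lattices admitting unique
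Lagrange interpolations,'' \emph{SIAM J. Numer. Anal.}, vol.~14, no.~4, 1977.

\bibitem{Eis} D.~Eisenbud, \emph{Commutative Algebra with a View Toward
Algebraic Geometry}. Springer, 1995.

\bibitem{BBJK} Z.~Bar-Yossef, Y.~Birk, T.~S. Jayram, and T.~Kol, ``Index
coding with side information,'' \emph{IEEE Trans. Inf. Theory}, vol.~57,
no.~3, 2011.

\end{thebibliography}

\end{document}
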